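\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{cor}[proposition]{Corollary}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\K}{\mathcal{K}}

\begin{document}
\title{The Gutzwiller wave function in one dimension and Pfaffian formulas for its correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The Gutzwiller wave function is a Fermi sea in which each doubly occupied site is weighted by a factor $g$. In one dimension its momentum distribution and two-point functions were obtained in 1987 by summing diagrams, but its higher correlations have been known only in special cases. We compute all of its equal time correlations, for every $g$, filling and magnetization. The expectation of a product of $k$ spin, charge and pair operators is a Pfaffian of size at most $2k$ multiplied by two Cauchy determinants. In particular the occupied sites form a three-species Pfaffian point process. Every other local observable is expressed through a Fredholm determinant, and all the formulas pass to the thermodynamic limit. Our main tool is an identity which turns a product of two sine kernel minors into a single Pfaffian.
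\end{abstract}

\section{Introduction}
\subsection{The Gutzwiller wave function}
Consider electrons on a ring whose sites are the integers $-L/2<x\le L/2$. Write $c_{x\nu}$ for the annihilation operator of spin $\nu\in\{\up,\dn\}$, and $n_{x\nu}=c^\dagger_{x\nu}c_{x\nu}$. Let $\Phi$ be the normalized Fermi sea in which $N_\nu$ electrons of spin $\nu$ fill the plane waves $e^{2\pi ijx/L}$, $j=-(N_\nu-1)/2,\dots,(N_\nu-1)/2$. The boundary conditions are thus periodic or antiperiodic according to the parity of $N_\nu$. With $\rho_\nu=N_\nu/L$ one has
\begin{equation}\label{K}
\langle\Phi|c^\dagger_{x\nu}c_{y\nu}|\Phi\rangle=K_\nu(x-y),\qquad
K_\nu(r)=\frac{\sin\pi\rho_\nu r}{\pi s(r)},\qquad s(r)=\frac L\pi\sin\frac{\pi r}L .
\end{equation}
As a trial state for the Hubbard model, Gutzwiller \cite{Gu63} proposed
\begin{equation}\label{Psi}
\Psi=g^{N_d}\Phi,\qquad N_d=\sum_x n_{x\up}n_{x\dn},\qquad g\ge0 .
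\end{equation}
It has since become a standard variational description of correlated electrons. We write $Z=\langle\Psi|\Psi\rangle$, $\mathbb E[O]=\langle\Psi|O|\Psi\rangle/Z$ and $\lambda=g^2-1$. Throughout we assume
\[
N_\dn\le N_\up,\qquad N_\up+N_\dn\le L .
\]
For $g>0$ the other cases reduce to this one by spin reversal and the particle--hole map $c_{x\nu}\mapsto(-1)^xc^\dagger_{x\nu}$.

The probability in the state $\Psi$ of finding the up and down spins on the sets $X$ and $Y$ is proportional to
\begin{equation}\label{pdf}
g^{2|X\cap Y|}\prod_{x<x'\in X}s(x-x')^2\prod_{y<y'\in Y}s(y-y')^2 .
\end{equation}
This describes two lattice log-gases at $\beta=2$ with a contact interaction between them. Except at $g=1$ the state is not a Slater determinant, and Wick's theorem does not apply to it.

\subsection{From summation of diagrams to two-component log-gases}
Metzner and Vollhardt \cite{MV87} summed the diagrammatic expansion in $\lambda$ to all orders. In this way they found the double occupancy and the momentum distribution of the infinite chain at zero magnetization. Gebhard and Vollhardt \cite{GV87,GV88} obtained the two-point correlations in the same setting, a celebrated example being
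\begin{equation}\label{GV}
\sum_r e^{iqr}\,\mathbb E[\sigma^z_0\sigma^z_r]=-\frac1{1-g^2}\log\Big(1-(1-g^2)\min\Big\{\frac{|q|}\pi,\rho\Big\}\Big),\qquad |q|\le\pi,
\end{equation}
where $\sigma^z_x=n_{x\up}-n_{x\dn}$ and $\rho=\rho_\up+\rho_\dn$. Kollar and Vollhardt \cite{KV02} extended the results for the double occupancy and momentum distribution to nonzero magnetization.

More is known at $g=0$. There $\Psi$ is the ground state of the Haldane--Shastry chain at half filling \cite{Ha88,Sh88}, and of the supersymmetric $1/r^2$ $t$--$J$ model below half filling \cite{KY91}. In the coordinates of the holes and down spins, (\ref{pdf}) becomes a two-component log-gas with exponents $2$, $2$ and $4$, whose two-point functions were computed by Forrester \cite{Fo94}. Forrester and Sinclair \cite{FS11} found all the correlations of the continuous version of this gas in Pfaffian form, using a Pfaffian expression for the Vandermonde product. For the Haldane--Shastry chain, St\'ephan and Pollmann \cite{SP17} gave Pfaffian formulas for all diagonal observables.

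These Pfaffian formulas rest on the absence of doubly occupied sites. For $g\ne0,1$ we know of no formula for the general $k$-point correlation.

\subsection{Our aim}
Two problems are therefore left open, for general $g$, filling and magnetization.
\begin{enumerate}
\item To compute the general $k$-point correlation of spin, charge and pair operators.
\item To compute the expectation of an arbitrary local operator, and so all reduced density matrices, in the thermodynamic limit.
\end{enumerate}
We solve the first in Section 2 (Propositions \ref{main} and \ref{bulk}) and the second in Section 3 (Propositions \ref{gen} and \ref{genbulk}). The second solution is less explicit than the first, since it involves a Fredholm determinant. We do not attempt to reduce it to the known series for the momentum distribution. In Section 4 we recover (\ref{GV}) and the formula of \cite{KV02} for the double occupancy, and give some further consequences.

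The method starts from two identities of Okada \cite{Ok98}, later generalized in \cite{IOTZ06}. The expression for the Vandermonde product used in \cite{FS11} is a special case of one of them. We apply them to the product of the two Wick determinants of $\Phi$. This produces auxiliary free fermions in which $N_d$ is quadratic, so that the factor $g^{N_d}$ can be treated exactly.

\section{Spin, charge and pair correlations}
\subsection{A product of two minors as a Pfaffian}
For $A,A'\in\mathbb C^2$ let $[A,A']$ denote their determinant. Take $w_1,\dots,w_{2n}\in\mathbb C$ such that $s_{ij}:=s(w_i-w_j)\ne0$ for $i\ne j$. For vectors $A_1,\dots,A_{2n}\in\mathbb C^2$ set
\[
\mathcal M(A)=\det\Big[\frac{[A_{2i-1},A_{2j}]}{s_{2i-1,2j}}\Big]_{i,j=1}^n .
\]
The following is derived from Okada's identities in the Appendix.

\begin{proposition}\label{id}
(a) Up to a constant depending only on $n$ and $L$, the product $\mathcal M(A)\prod_{i,j=1}^n s_{2i-1,2j}$ is the determinant of the $2n\times2n$ matrix with $i$th row $A_i\otimes(e^{\pi\mathrm i(2l-n-1)w_i/L})_{l=1}^n$. In particular it is alternating in the pairs $(w_i,A_i)$.

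(b) For any further vectors $B_1,\dots,B_{2n}\in\mathbb C^2$,
\begin{equation}\label{AB}
\mathcal M(A)\mathcal M(B)=\det\Big[\frac1{s_{2i-1,2j}}\Big]_{i,j=1}^n\,
\Pf\Big[\frac{[A_i,A_j][B_i,B_j]}{s_{ij}}\Big]_{i,j=1}^{2n},
\end{equation}
the diagonal entries of the Pfaffian being zero.
\end{proposition}

We also need a variant in which the two minors have different row sets.

\begin{cor}\label{swap}
Let $(w_1,\dots,w_{2n})=(x_1,y_1,\dots,x_p,y_p,u_1,v_1,\dots,u_q,v_q)$. Let $\mathcal M'(B)$ be $\mathcal M(B)$ with each $x_i$ interchanged with $y_i$, together with the attached vectors. Then
\[
\mathcal M(A)\mathcal M'(B)=\det\Big[\frac1{s(x_i-y_j)}\Big]\det\Big[\frac1{s(u_i-v_j)}\Big]
\Pf\Big[\frac{[A_i,A_j][B_i,B_j]}{s_{ij}}\Big].
\]
\end{cor}

\noindent
Proof. \quad By Proposition \ref{id}(a), and since $s$ is odd,
\[
\mathcal M'(B)=\mathcal M(B)\prod_{i=1}^p\prod_{j=1}^q\frac{s(x_i-v_j)s(u_j-y_i)}{s(y_i-v_j)s(u_j-x_i)}.
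\]
By Cauchy's formula, the determinant in (\ref{AB}) equals the product of the two stated determinants times
\[
\prod_{i=1}^p\prod_{j=1}^q\frac{s(x_i-u_j)s(v_j-y_i)}{s(x_i-v_j)s(u_j-y_i)}.
\]
These two double products are reciprocals. \hfill $\square$

\subsection{Auxiliary fermions and the Fermi sea}
The even operators at a site $x$ are spanned by the identity and
\begin{gather*}
P^d_x=n_{x\up}n_{x\dn},\qquad P^\up_x=n_{x\up}(1-n_{x\dn}),\qquad P^\dn_x=n_{x\dn}(1-n_{x\up}),\\
\sigma^+_x=c^\dagger_{x\up}c_{x\dn},\qquad\sigma^-_x=c^\dagger_{x\dn}c_{x\up},\qquad
\eta^+_x=c^\dagger_{x\up}c^\dagger_{x\dn},\qquad\eta^-_x=c_{x\dn}c_{x\up}.
\end{gather*}
As $N_\up$ and $N_\dn$ are fixed, for the first problem it suffices to consider
\begin{equation}\label{O}
O=\prod_{i=1}^p\sigma^+_{x_i}\sigma^-_{y_i}\prod_{j=1}^q\eta^+_{u_j}\eta^-_{v_j}\prod_{l=1}^kP^{\alpha_l}_{z_l},
\qquad\alpha_l\in\{d,\up,\dn\},
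\end{equation}
with all sites distinct.

To specify the kernel, put $a=(\rho_\up+\rho_\dn)/2$, $b=(\rho_\up-\rho_\dn)/2$ and
\begin{gather*}
\K=\{b+(j-\tfrac12)/L:\ j=1,\dots,N_\dn\}\subset(b,a),\qquad Q(r)=\frac{\sin2\pi br}{\pi s(r)},\\
F(\kappa)=1+2\lambda\kappa,\qquad m_d(\kappa)=g^2\kappa,\qquad m_\up(\kappa)=m_\dn(\kappa)=\tfrac12-\kappa .
\end{gather*}
Note that $F>0$ on $\K$, because $a\le1/2$ and $\lambda\ge-1$. For $\alpha,\beta\in\{d,\up,\dn\}$ define
\begin{align}
D(r)&=\frac1{\pi L}\sum_{\kappa\in\K}\frac{\sin2\pi\kappa r}{F(\kappa)},\nonumber\\
S_\alpha(r)&=\frac2L\sum_{\kappa\in\K}\frac{m_\alpha(\kappa)\cos2\pi\kappa r}{F(\kappa)}+\delta_{\alpha,\up}Q(r),\label{DSI}\\
I_{\alpha\beta}(r)&=\frac{4\pi}L\sum_{\kappa\in\K}\frac{m_\alpha(\kappa)m_\beta(\kappa)\sin2\pi\kappa r}{F(\kappa)}+E_{\alpha\beta}(r).\nonumber
\end{align}
Here $E_{\alpha\beta}=E_{\beta\alpha}$ and $E_{\alpha\beta}(0)=0$. For $r\ne0$ the only nonzero entries are
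\begin{equation}\label{E}
E_{\up\up}=2g^2Q'(r),\qquad E_{\up d}=-g^2Q'(r),\qquad E_{\up\dn}=Q'(r)-\frac{\cos2\pi br}{s(r)}.
\end{equation}

Let $\chi_x,\zeta^d_x,\zeta^\up_x,\zeta^\dn_x$ be anticommuting variables. Give them the antisymmetric covariance
\begin{equation}\label{cov}
\langle\chi_x\chi_y\rangle_g=D(x-y),\qquad
\langle\zeta^\alpha_x\chi_y\rangle_g=S_\alpha(x-y),\qquad
\langle\zeta^\alpha_x\zeta^\beta_y\rangle_g=I_{\alpha\beta}(x-y).
\end{equation}
Extend this to a linear functional by Wick's rule $\langle\phi_1\cdots\phi_{2n}\rangle=\Pf[\langle\phi_i\phi_j\rangle]$. We call such a functional Gaussian. To the operator (\ref{O}) we attach the monomial and the scalar
\[
\Theta=\prod_{i=1}^p\chi_{x_i}\chi_{y_i}\prod_{j=1}^q\chi_{u_j}\chi_{v_j}\prod_{l=1}^k\zeta^{\alpha_l}_{z_l}\chi_{z_l},\qquad
\mathcal C=(-1)^p\det\Big[\frac1{s(x_i-y_j)}\Big]\det\Big[\frac1{s(u_i-v_j)}\Big].
\]

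\begin{proposition}\label{sea}
We have $\langle\Phi|O|\Phi\rangle=\mathcal C\,\langle\Theta\rangle_1$.
\end{proposition}

\noindent
Proof. \quad For distinct sites,
\[
\sigma^+_x\sigma^-_y=-(c^\dagger_{x\up}c_{y\up})(c^\dagger_{y\dn}c_{x\dn}),\qquad
\eta^+_u\eta^-_v=(c^\dagger_{u\up}c_{v\up})(c^\dagger_{u\dn}c_{v\dn}).
\]
Also $P^\alpha=\pm(n_\up-\mu_\up)(n_\dn-\mu_\dn)$. Here $(\mu_\up,\mu_\dn)$ is $(0,0)$, $(0,1)$, $(1,0)$ for $\alpha=d,\up,\dn$ respectively, and the sign is minus in the last two cases. By Wick's theorem for $\Phi$, the expectation is $(-1)^p$ times these signs times two determinants. The first is the minor of $K_\up$ with rows $(x,u,z)$ and columns $(y,v,z)$. The second is the minor of $K_\dn$ with rows $(y,u,z)$ and columns $(x,v,z)$. In both, the diagonal entry at $z_l$ is replaced by $\rho_\nu-\mu_\nu$.

Attach to a triple $(w,\theta_\up,\theta_\dn)$ the vectors
\[
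A=\pi^{-1/2}(\sin\theta_\up,\cos\theta_\up),\qquad B=\pi^{-1/2}(\sin\theta_\dn,\cos\theta_\dn).
\]
Represent a site $w$ by the triple $\omega_w=(w,\pi\rho_\up w,\pi\rho_\dn w)$. Apply Corollary \ref{swap}, including among the pairs $(u_j,v_j)$, for each $z=z_l$, the pair
\[
\omega_z+\varepsilon\big(1,\pi(\rho_\up-\mu_\up),\pi(\rho_\dn-\mu_\dn)\big),\qquad\omega_z .
\]
As $\varepsilon\to0$ the left hand side tends to the product of the two determinants just described. The product of the Cauchy determinants is asymptotic to $\varepsilon^{-k}(-1)^p\mathcal C$.

The entries of the Pfaffian are values of
\[
\mathcal D(r,\theta_\up,\theta_\dn)=\frac{\sin\theta_\up\sin\theta_\dn}{\pi^2s(r)}
\]
at differences of triples. From the row and column of each displaced triple subtract those of its partner, and divide by $\varepsilon$. This uses up the factor $\varepsilon^{-k}$ and produces directional derivatives in the limit. With the signs from $P^\alpha$ absorbed, the derivatives are
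\[
T_d=\partial_r+\pi\rho_\up\partial_{\theta_\up}+\pi\rho_\dn\partial_{\theta_\dn},\qquad
T_\up=\pi\partial_{\theta_\dn}-T_d,\qquad T_\dn=\pi\partial_{\theta_\up}-T_d .
\]
We obtain $\mathcal C\langle\Theta\rangle$ for a Gaussian functional. For $r=x-y\ne0$ its covariances are
\[
\langle\chi_x\chi_y\rangle=\mathcal D,\qquad\langle\zeta^\alpha_x\chi_y\rangle=T_\alpha\mathcal D,\qquad
\langle\zeta^\alpha_x\zeta^\beta_y\rangle=-T_\alpha T_\beta\mathcal D,
\]
evaluated on the line $\theta_\nu=\pi\rho_\nu r$. At a single site, $\langle\zeta^\alpha_z\chi_z\rangle$ equals $\rho_\up\rho_\dn$, $\rho_\up(1-\rho_\dn)$, $\rho_\dn(1-\rho_\up)$ for $\alpha=d,\up,\dn$ respectively.

On this line $T_d=d/dr$, $\theta_\up+\theta_\dn=2\pi ar$ and $\theta_\up-\theta_\dn=2\pi br$. Summing geometric series gives
\begin{gather*}
\mathcal D=\frac1{\pi L}\sum_{\kappa\in\K}\sin2\pi\kappa r,\qquad
\pi\partial_{\theta_\up}\mathcal D=\frac1L\sum_{\kappa\in\K}\cos2\pi\kappa r,\qquad
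\pi\partial_{\theta_\dn}\mathcal D=\pi\partial_{\theta_\up}\mathcal D+Q,\\
\partial_{\theta_\nu}^2\mathcal D=-\mathcal D,\qquad
\pi^2\partial_{\theta_\up}\partial_{\theta_\dn}\mathcal D=\frac{\cos2\pi br}{s(r)}-\pi^2\mathcal D .
\end{gather*}
Substituting these shows that the covariances are (\ref{DSI}) and (\ref{E}) with $g=1$. The single site values are $S_\alpha(0)$, since $(2/L)\sum_\K\kappa=\rho_\up\rho_\dn$ and $Q(0)=2b$. \hfill $\square$

\subsection{Pfaffian form for the correlations}
We recall how a Gaussian functional responds to a quadratic weight. Let $C_{\phi\psi}$ denote the matrix of covariances between two families of variables, and let $M$ be antisymmetric. Then
\begin{equation}\label{tilt0}
\big\langle e^{\chi^TM\chi/2}\big\rangle^2=\det(1-MC_{\chi\chi}).
\end{equation}
When this is nonzero, $f\mapsto\langle fe^{\chi^TM\chi/2}\rangle/\langle e^{\chi^TM\chi/2}\rangle$ is again Gaussian, with covariance
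\begin{equation}\label{tilt}
\tilde C_{\phi\psi}=C_{\phi\psi}+C_{\phi\chi}M(1-C_{\chi\chi}M)^{-1}C_{\chi\psi}.
\end{equation}
Indeed, if the full covariance $C$ is invertible then the functional is a Berezin integral, and the weight replaces $C^{-1}$ by $C^{-1}-M$. The general case follows by continuity.

\begin{proposition}\label{main}
For every $g\ge0$ the normalization is
\begin{equation}\label{Z}
Z=\prod_{\kappa\in\K}\big(1-2(1-g^2)\kappa\big),
\end{equation}
and for the operator (\ref{O}) we have
\begin{equation}\label{mainf}
\mathbb E[O]=(-1)^pg^{2q}\det\Big[\frac1{s(x_i-y_j)}\Big]_{i,j=1}^p\det\Big[\frac1{s(u_i-v_j)}\Big]_{i,j=1}^q\langle\Theta\rangle_g .
\end{equation}
In particular, for distinct sites $z_1,\dots,z_k$,
\begin{equation}\label{ppp}
\mathbb E[P^{\alpha_1}_{z_1}\cdots P^{\alpha_k}_{z_k}]=\Pf\begin{bmatrix}I_{\alpha_i\alpha_j}(z_i-z_j)&S_{\alpha_i}(z_i-z_j)\\-S_{\alpha_j}(z_i-z_j)&D(z_i-z_j)\end{bmatrix}_{i,j=1}^k .
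\end{equation}
\end{proposition}

\noindent
Proof. \quad Let $\Lambda$ be the set of sites occurring in $O$, and let $k_d$ be the number of $\alpha_l$ equal to $d$. Then
\[
g^{N_d}Og^{N_d}=g^{2q+2k_d}\,O\prod_{z\notin\Lambda}(1+\lambda P^d_z).
\]
Expand the product and apply Proposition \ref{sea} to each term, noting that $\mathcal C$ is the same for all of them. Since $\Theta$ contains $\chi_z$ for every $z\in\Lambda$, and $\chi_z^2=0$, the product may then be extended over all sites. Thus
\begin{equation}\label{num}
\langle\Psi|O|\Psi\rangle=g^{2q+2k_d}\,\mathcal C\,\Big\langle\Theta\exp\Big(\lambda\sum_z\zeta^d_z\chi_z\Big)\Big\rangle_1 .
\end{equation}

Put $N=N_\up+N_\dn$ and $\K^*=\{(j-(N+1)/2)/L:\ j=1,\dots,N\}$. This set consists of $\pm\K$, which we call the outer modes, and the inner modes $|\kappa|<b$. Since $N\le L$, the plane waves $e^{2\pi i\kappa x}$ with $\kappa\in\K^*$ are orthogonal on the ring. Hence matrices of the form $L^{-1}\sum_{\kappa\in\K^*}f(\kappa)e^{2\pi i\kappa(x-y)}$ multiply as their symbols $f$ do. The function $Q$ has symbol $1$ on the inner modes and $0$ on the outer ones.

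Write $m_\alpha^0$ for $m_\alpha(|\kappa|)$ at $g=1$. The symbols of the covariances at $g=1$ are
\[
\begin{array}{c|cc}
&\text{outer}&\text{inner}\\\hline
C_{\chi\chi}&\sgn\kappa/(2\pi i)&0\\
C_{\zeta^\alpha\chi}=-C_{\chi\zeta^\alpha}&m^0_\alpha&\delta_{\alpha,\up}
\end{array}
\]
In addition, $C_{\zeta^\alpha\zeta^\beta}-E_{\alpha\beta}$ has symbol $-2\pi i\,\sgn\kappa\;m^0_\alpha m^0_\beta$ on the outer modes and $0$ on the inner ones.

Let $W$ be the antisymmetric matrix with symbol $2\pi i\kappa$. Comparing symbols, and using $E_{d\up}=-Q'$, we see that $C_{\zeta^d\phi}=WC_{\chi\phi}$ for each of $\phi=\chi,\zeta^d,\zeta^\up,\zeta^\dn$. Thus $\zeta^d_z-(W\chi)_z$ has zero covariance with every variable. We may therefore replace $\zeta^d$ by $W\chi$ in the exponent of (\ref{num}), which becomes $\chi^TM\chi/2$ with $M=-2\lambda W$.

The matrix $1-C_{\chi\chi}M$ acts as $F(|\kappa|)$ on the outer modes, and as the identity on their orthogonal complement. Taking $O=1$, (\ref{tilt0}) gives $Z^2=\prod_\K F(\kappa)^2$. This implies (\ref{Z}), as both sides of (\ref{Z}) are polynomials in $\lambda$ equal to $1$ at $\lambda=0$.

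Now apply (\ref{tilt}). On the outer modes it multiplies each of the symbols above by
\[
1-\frac{2\lambda|\kappa|}{F(|\kappa|)}=\frac1{F(|\kappa|)}.
\]
On the inner modes its only effect is to add $4\pi i\lambda\kappa$ to the symbol of $C_{\zeta^\up\zeta^\up}$. This changes $E_{\up\up}$ from $2Q'$ to $2(1+\lambda)Q'=2g^2Q'$. Finally, absorb the factor $g^{2k_d}$ in (\ref{num}) by multiplying each $\zeta^d$ by $g^2$. The covariance which results is (\ref{cov}), and (\ref{mainf}) follows. \hfill $\square$

\subsection{Thermodynamic limit}
By the thermodynamic limit we mean $L\to\infty$ with $g$ and the sites fixed, and with $N_\nu/L$ converging. We keep the names $\rho_\nu,a,b$ for the limiting values.

\begin{proposition}\label{bulk}
For every $g\ge0$ the expectations (\ref{mainf}) converge in the thermodynamic limit. Their limits are given by (\ref{DSI})--(\ref{cov}) and (\ref{mainf}) after the replacements
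\[
s(r)\mapsto r,\qquad\frac1L\sum_{\kappa\in\K}\mapsto\int_b^ad\kappa .
\]
\end{proposition}

\noindent
Proof. \quad The sums in (\ref{DSI}) are Riemann sums, so it suffices to check that the summands are continuous on $[0,1/2]$. This is clear for $g>0$. For $g=0$ we have $m_d=0$ and $m_\up/F=m_\dn/F=1/2$, while $\sin(2\pi\kappa r)/(1-2\kappa)$ is continuous because $r$ is an integer. \hfill $\square$

\section{General correlations}
\subsection{Determinant form}
We now allow operators which move single electrons between sites. Let $O$ be any operator on a fixed finite set $\Lambda$ of sites, and let $\Omega$ be the complement of $\Lambda$. Multiply $O$ on both sides by $\prod_{z\in\Lambda}g^{P^d_z}$ and put the result in normal order. Terms which do not conserve $N_\up$ and $N_\dn$ have zero expectation. The others are multiples, with coefficients independent of $L$, of monomials
\[
\prod_{\nu=\up,\dn}c^\dagger_{x^\nu_1\nu}\cdots c^\dagger_{x^\nu_{p_\nu}\nu}\,c_{y^\nu_{p_\nu}\nu}\cdots c_{y^\nu_1\nu}.
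\]
Here $X_\nu=(x^\nu_i)$ and $Y_\nu=(y^\nu_i)$ are each a list of distinct sites of $\Lambda$. Write $K[X,Y]$ for the matrix with rows $X$ and columns $Y$. By Wick's theorem the monomial contributes $R(0)$ to $\mathbb E[O]$, where
\begin{equation}\label{R}
R(t)=\frac1Z\sum_{T\subset\Omega}\lambda^{|T|}\prod_\nu\det K_\nu[(X_\nu+t,T),(Y_\nu,T)].
\end{equation}
The shift $t$ is introduced only to avoid vanishing minors. As $R$ is entire, $R(0)$ is its mean value over any circle $|t|=\delta$.

Suppose that $0<|t|<1/2$ and that both matrices $G_\nu=K_\nu[X_\nu+t,Y_\nu]$ are invertible. Define
\begin{align}
K^!_\nu(u,v)&=K_\nu(u-v)-\sum_{i,j}K_\nu(u-y^\nu_j)(G_\nu^{-1})_{ji}K_\nu(x^\nu_i+t-v),\label{palm}\\
\mathcal G(u,v)&=s(u-v)K^!_\up(u,v)K^!_\dn(u,v),\qquad
\varrho(u)=\prod_{\nu,i}\frac{s(u-y^\nu_i)}{s(x^\nu_i+t-u)},\qquad h=\frac{\varrho'}\varrho .\nonumber
\end{align}
Let $D_1=sK_\up K_\dn$, which is the function $D$ at $g=1$. Introduce the block matrices, indexed by sites $u,v$,
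\[
H=\begin{bmatrix}D_1'&D_1''\\D_1&D_1'\end{bmatrix}(u-v),\qquad
H^!=1_{u,v\in\Omega}\begin{bmatrix}(\partial_u+h(u))\mathcal G&-(\partial_u+h(u))\partial_v\mathcal G\\\mathcal G&-\partial_v\mathcal G\end{bmatrix}.
\]
The symbol of $H$ is supported on $\pm\K$, where it has rank one and trace $2|\kappa|$. Hence $\det(1+\lambda H)=Z^2$, and $(1+\lambda H)^{-1}-1$ has symbol $-\lambda H(\kappa)/F(|\kappa|)$. In particular $1+\lambda H$ is invertible for $\lambda$ in the slit plane $U=\mathbb C\setminus(-\infty,-1/(2a)]$.

\begin{proposition}\label{gen}
For $t$ as above and $\lambda\in U$,
\begin{equation}\label{genf}
R(t)=\det G_\up\,\det G_\dn\;\Big(\det\big[1+\lambda(1+\lambda H)^{-1}(H^!-H)\big]\Big)^{1/2}.
\end{equation}
The square root is the one which is analytic in $U$ and equal to $1$ at $\lambda=0$.
\end{proposition}

\noindent
Proof. \quad By the Schur complement formula, the determinant in (\ref{R}) equals $\det G_\nu\det K^!_\nu[T,T]$. Also
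\[
\det G_\nu\,K^!_\nu(u,v)=\det K_\nu[(X_\nu+t,u),(Y_\nu,v)].
\]
Apply Proposition \ref{id}(a) to the right hand side. It becomes a determinant in which only two rows depend on $u$ and $v$, divided by a constant times
\[
s(u-v)\prod_is(u-y^\nu_i)\,s(x^\nu_i+t-v).
\]
Reducing these two rows modulo the span of the others turns the determinant into a $2\times2$ one. Hence
\[
K^!_\nu(u,v)=\frac1{\varrho_\nu(u)}\frac{[A_\nu(u),A_\nu(v)]}{s(u-v)},
\]
where $\varrho_\nu$ is the factor of $\varrho$ belonging to spin $\nu$, and $A_\nu$ is $\mathbb C^2$-valued and analytic near $\Omega$.

Now use (\ref{AB}) with the pairs $(z+\varepsilon,z)$, $z\in T$, and let $\varepsilon\to0$ as in the proof of Proposition \ref{sea}. This gives
\[
\det K^!_\up[T,T]\det K^!_\dn[T,T]=\Big\langle\prod_{z\in T}\frac{\chi'_z\chi_z}{\varrho(z)}\Big\rangle .
\]
In this Gaussian functional $\langle\chi_u\chi_v\rangle=\varrho(u)\mathcal G(u,v)$, and a prime on $\chi$ denotes differentiation of the covariance in the corresponding argument.

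The sum over $T$ in (\ref{R}) is therefore $\det G_\up\det G_\dn$ times
\[
\Big\langle\exp\sum_{z\in\Omega}\frac{\lambda\,\chi'_z\chi_z}{\varrho(z)}\Big\rangle .
\]
By (\ref{tilt0}), applied to the variables $(\chi',\chi)$, the square of this last quantity is $\det(1+\lambda H^!)$. Dividing by $Z^2=\det(1+\lambda H)$ gives (\ref{genf}). \hfill $\square$

\subsection{Thermodynamic limit}
\begin{proposition}\label{genbulk}
Suppose that the limiting densities are positive and that $(g,a)\ne(0,1/2)$. For all sufficiently small $\delta>0$, $R(0)$ converges in the thermodynamic limit to the mean over $|t|=\delta$ of the right hand side of (\ref{genf}). In the latter $s(r)$ is replaced by $r$, and the determinant is the Fredholm determinant of a trace class perturbation of the identity on $\ell^2(\mathbb Z)\otimes\mathbb C^2$.
\end{proposition}

\noindent
Proof. \quad The limit of $\det G_\nu$ is entire in $t$. It is not identically zero, because as $t\to i\infty$ it is asymptotic to an exponential times a nonzero Cauchy determinant. So for small $\delta$ and large $L$, the matrices $G_\nu^{-1}$ are bounded and converge on $|t|=\delta$. We extend $H$ and $H^!$ by zero outside $-L/2<u,v\le L/2$. All bounds below are uniform in $L$ and $t$.

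The functions $K_\nu$, $D_1$ and their first two derivatives are $O(1/(1+|r|))$ for $|{\rm Re}\,r|\le3L/4$ and $|{\rm Im}\,r|\le1$. They also converge pointwise. So each column of $H$ and of $H^*$ converges in $\ell^2$. Since the symbol is bounded, $H$ and $H^*$ converge strongly. The formula for the symbol of $(1+\lambda H)^{-1}$ shows that this operator is bounded on compact subsets of the limiting domain $U$. Hence it too converges strongly.

Write (\ref{palm}) as $K^!_\nu=K_\nu-J_\nu$. Then
\[
\mathcal G-D_1=-(sK_\up)J_\dn-(sK_\dn)J_\up+sJ_\up J_\dn .
\]
Here $sK_\nu=\pi^{-1}\sin\pi\rho_\nu(u-v)$, and $s(u-v)=s(u)\cos(\pi v/L)-\cos(\pi u/L)s(v)$. It follows that $\mathcal G-D_1$ is a sum of a bounded number of products $f(u)\tilde f(v)$. The factors and their derivatives converge pointwise and are $O(1/(1+|u|))$, $O(1/(1+|v|))$ respectively, so they converge in $\ell^2$.

Each factor of $\varrho$ contributes to $h$ a term $\pm s(x+t-y)/(s(u-y)s(u-x-t))$. Hence $h(u)=O(1/(1+u^2))$ on $\Omega$, and $1_\Omega h$ converges in $\ell^1$.

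Thus $H^!-H$ is the sum of three terms:
\begin{enumerate}
\item an operator of bounded rank, built from the $f$, $\tilde f$ and $h$;
\item the operator $1_\Omega H1_\Omega-H$, also of bounded rank;
\item the diagonal operator $1_\Omega h$ times the second block row of $H1_\Omega$.
\end{enumerate}
Each converges in trace norm. The same then holds for $(1+\lambda H)^{-1}(H^!-H)$. By continuity of the determinant in trace norm \cite[Ch.~3]{Si05}, the determinant in (\ref{genf}) converges, and it is bounded on compact subsets of $U$.

Its analytic square roots therefore form a normal family. Every limit point is an analytic square root of the limiting determinant, equal to $1$ at $\lambda=0$. There is only one such function, so the square roots converge. Our assumption on $(g,a)$ says precisely that $g^2-1\in U$. Bounded convergence on the circle $|t|=\delta$ completes the proof. \hfill $\square$

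\smallskip
The excluded case $(g,a)=(0,1/2)$ is covered by Proposition \ref{bulk}. There the probability that a given site is not singly occupied tends to zero. By the Cauchy--Schwarz inequality, a product of on-site operators which is odd at some site then has limiting expectation zero.

\section{Properties of the correlations}
\subsection{One- and two-point functions}
In this subsection we work in the thermodynamic limit. Put $\gamma=1-g^2$, $\rho=2a$ and $m=2b$, so that $m$ is the magnetization. From (\ref{ppp}) with $k=1$ the double occupancy is
\[
S_d(0)=\int_b^a\frac{2g^2\kappa}{1-2\gamma\kappa}\,d\kappa
=\frac{g^2}{2\gamma^2}\Big(\log\frac{1-\gamma m}{1-\gamma\rho}-\gamma(\rho-m)\Big).
\]
This is the result of \cite{MV87,KV02}. For $r\ne0$ and arbitrary magnetization, Proposition \ref{main} gives
\begin{gather}
\mathbb E[P^\alpha_rP^\beta_0]=S_\alpha(0)S_\beta(0)-S_\alpha(r)S_\beta(r)-I_{\alpha\beta}(r)D(r),\\
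\mathbb E[\sigma^+_r\sigma^-_0]=-\frac{D(r)}r,\qquad\mathbb E[\eta^+_r\eta^-_0]=g^2\frac{D(r)}r .
\end{gather}
When $\gamma\rho<1$, an integration by parts shows that
\[
\mathbb E[\sigma^+_r\sigma^-_0]=-\frac1{2\pi^2r^2}\Big(\frac{\cos\pi mr}{1-\gamma m}-\frac{\cos\pi\rho r}{1-\gamma\rho}\Big)+O(|r|^{-3}).
\]
So the Gutzwiller factor leaves the free fermion exponent unchanged, and renormalizes the two amplitudes separately.

\subsection{Spin correlations at zero magnetization}
For $b=0$ the combination $\phi=\zeta^\up-\zeta^\dn$ has zero covariance with $\chi$, and $\langle\phi_x\phi_y\rangle_g=2/s(x-y)$. The Pfaffian (\ref{ppp}) then factorizes.

\begin{cor}
For $N_\up=N_\dn$, every $g\ge0$ and distinct sites $x_1,\dots,x_{2k}$,
\[
\mathbb E[\sigma^z_{x_1}\cdots\sigma^z_{x_{2k}}]=(-1)^k\Pf\Big[\frac2{s(x_i-x_j)}\Big]_{i,j=1}^{2k}\Pf\big[D(x_i-x_j)\big]_{i,j=1}^{2k}.
\]
\end{cor}

At $g=0$ and half filling this is the formula of \cite{SP17} for the Haldane--Shastry chain. For $k=1$, in the thermodynamic limit, we combine it with $\mathbb E[(\sigma_0^z)^2]=2\int_0^a(1-2\kappa)F(\kappa)^{-1}d\kappa$ and the Fourier series
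\[
\sum_{r\ne0}e^{iqr}\frac{\sin2\pi\kappa r}{\pi r}=1_{|q|<2\pi\kappa}-2\kappa .
\]
The structure factor is then $2\int_0^{\min\{|q|/2\pi,\,a\}}F(\kappa)^{-1}d\kappa$, which is (\ref{GV}).

\subsection{Counting statistics}
Let $\Lambda$ be any set of sites, and let $t_{z\alpha}$ be arbitrary constants. Put $\zeta_z=\sum_\alpha t_{z\alpha}\zeta^\alpha_z$. Summing (\ref{ppp}) over subsets of $\Lambda$ gives
\[
\mathbb E\Big[\prod_{z\in\Lambda}\Big(1+\sum_\alpha t_{z\alpha}P^\alpha_z\Big)\Big]
=\Pf\begin{bmatrix}\langle\zeta_y\zeta_z\rangle_g&\delta_{yz}+\langle\zeta_y\chi_z\rangle_g\\-\delta_{yz}+\langle\chi_y\zeta_z\rangle_g&\langle\chi_y\chi_z\rangle_g\end{bmatrix}_{y,z\in\Lambda}.
\]
Thus the joint generating function of the spin, charge and double occupancy in $\Lambda$ is a single Pfaffian of size $2|\Lambda|$.

For the whole ring, (\ref{Z}) gives
\[
\mathbb E[t^{N_d}]=\prod_{\kappa\in\K}\frac{1-2\kappa+2g^2\kappa t}{F(\kappa)}.
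\]
So the number of doubly occupied sites is distributed as a sum of $N_\dn$ independent Bernoulli variables, with means $2g^2\kappa/F(\kappa)$, $\kappa\in\K$.

\appendix
\section{Appendix}
Let $V(t;a)$ be the determinant of the $2n\times2n$ matrix with $i$th row
\[
(1,t_i,\dots,t_i^{n-1},a_i,a_it_i,\dots,a_it_i^{n-1}).
\]
Put $\Pi=\prod_{i,j=1}^n(t_{2j}-t_{2i-1})$ and $\Delta=\prod_{i<j}(t_j-t_i)$. Okada \cite[Theorems 4.2 and 4.7]{Ok98} proved the two identities
\begin{align}
\det\Big[\frac{a_{2j}-a_{2i-1}}{t_{2j}-t_{2i-1}}\Big]_{i,j=1}^n&=\pm\frac{V(t;a)}\Pi,\label{O1}\\
\Pf\Big[\frac{(a_j-a_i)(b_j-b_i)}{t_j-t_i}\Big]_{i,j=1}^{2n}&=\frac{V(t;a)V(t;b)}\Delta,\label{O2}
\end{align}
where the sign depends only on $n$. They are also the cases $p=q=r=s=0$ of \cite[Theorem 1.1(a),(b)]{IOTZ06}.

\smallskip
\noindent
Proof of Proposition \ref{id}. \quad By continuity we may write $A_i=\alpha_i(1,a_i)$ and $B_i=\beta_i(1,b_i)$. Then $[A_i,A_j]=\alpha_i\alpha_j(a_j-a_i)$, and similarly for $B$. With $t_i^{1/2}=e^{\pi\mathrm iw_i/L}$ and $c=-L/(2\pi\mathrm i)$ we have
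\[
s_{ij}=c\,(t_j-t_i)\,t_i^{-1/2}t_j^{-1/2}.
\]
Hence (\ref{O1}) gives
\[
\mathcal M(A)\prod_{i,j=1}^ns_{2i-1,2j}=\pm c^{n^2-n}\,V(t;a)\prod_{i=1}^{2n}\alpha_it_i^{(1-n)/2},
\]
which is (a).

For (b), the factor $c^{-2n}\prod_i\alpha_i\beta_it_i$ can be removed from both sides of (\ref{AB}). By (\ref{O1}) the left hand side then becomes $V(t;a)V(t;b)/\Pi^2$. Cauchy's formula, with our ordering of the variables, reads
\[
\det\Big[\frac1{t_{2j}-t_{2i-1}}\Big]_{i,j=1}^n=\frac\Delta{\Pi^2}.
\]
Together with (\ref{O2}), this shows that the right hand side has the same value. \hfill $\square$

\begin{thebibliography}{99}
\bibitem{Fo94} P.J. Forrester, \emph{Exact ground state correlations in the supersymmetric $1/r^2$ exchange $t$--$J$ model}, arXiv:cond-mat/9408090.
\bibitem{FS11} P.J. Forrester and C.D. Sinclair, \emph{A generalized plasma and interpolation between classical random matrix ensembles}, J. Stat. Phys. \textbf{143} (2011), 326--345.
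\bibitem{GV87} F. Gebhard and D. Vollhardt, \emph{Correlation functions for Hubbard-type models: the exact results for the Gutzwiller wave function in one dimension}, Phys. Rev. Lett. \textbf{59} (1987), 1472--1475.
\bibitem{GV88} F. Gebhard and D. Vollhardt, \emph{Correlation functions for interacting fermions in the Gutzwiller ansatz}, Phys. Rev. B \textbf{38} (1988), 6911--6927.
\bibitem{Gu63} M.C. Gutzwiller, \emph{Effect of correlation on the ferromagnetism of transition metals}, Phys. Rev. Lett. \textbf{10} (1963), 159--162.
\bibitem{Ha88} F.D.M. Haldane, Phys. Rev. Lett. \textbf{60} (1988), 635--638.
\bibitem{IOTZ06} M. Ishikawa, S. Okada, H. Tagawa and J. Zeng, \emph{Generalizations of Cauchy's determinant and Schur's Pfaffian}, Adv. Appl. Math. \textbf{36} (2006), 251--287.
\bibitem{KV02} M. Kollar and D. Vollhardt, \emph{Exact analytic results for the Gutzwiller wave function with finite magnetization}, Phys. Rev. B \textbf{65} (2002), 155121.
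\bibitem{KY91} Y. Kuramoto and H. Yokoyama, Phys. Rev. Lett. \textbf{67} (1991), 1338--1341.
\bibitem{MV87} W. Metzner and D. Vollhardt, \emph{Ground-state properties of correlated fermions: exact analytic results for the Gutzwiller wave function}, Phys. Rev. Lett. \textbf{59} (1987), 121--124.
\bibitem{Ok98} S. Okada, \emph{Applications of minor summation formulas to rectangular-shaped representations of classical groups}, J. Algebra \textbf{205} (1998), 337--367.
\bibitem{Sh88} B.S. Shastry, Phys. Rev. Lett. \textbf{60} (1988), 639--642.
\bibitem{Si05} B. Simon, \emph{Trace ideals and their applications}, 2nd ed., American Mathematical Society, 2005.
\bibitem{SP17} J.-M. St\'ephan and F. Pollmann, \emph{Full counting statistics in the Haldane--Shastry chain}, Phys. Rev. B \textbf{95} (2017), 035119.
\end{thebibliography}

\end{document}
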